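\documentclass[10pt]{article}

\usepackage[british]{babel}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[a4paper,textwidth=6in,textheight=9in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pol}{Pol}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dn}{\mathord{\downarrow}}

\title{Automatic continuity for monoids and polymorphism clones:\\
$\omega$-categorical templates and linear orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every $\omega$-categorical relational structure is a retract of one whose endomorphism monoid and
polymorphism clone have automatic continuity, and carry just one Hausdorff second countable topology. Hence every
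$\omega$-categorical constraint satisfaction problem has a template which can be reconstructed from its abstract
polymorphism clone. The method makes no use of the small index property. It also yields automatic continuity for
$\Pol(\Q,<)$ with respect to separable metrizable clones, and determines the countable linear orders whose clone of
monotone operations has a unique Polish topology.
\end{abstract}

2020 Mathematics Subject Classification 08A35, 08A40, 03C35, 54H15

keywords: automatic continuity, reconstruction, endomorphism, polymorphism clone, rationals

\section{Introduction}
\label{sect:1}

For a countable structure~$A$, let $\End(A)$ be its endomorphism monoid and $\Pol(A)$ its polymorphism clone, each with the
topology of pointwise convergence. We say that such a monoid or clone has `automatic continuity' if every homomorphism from it
to a second countable topological monoid or clone is continuous. Our main result is that \emph{every} $\omega$-categorical
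relational structure~$A$ is a retract of an $\omega$-categorical structure~$A^*$ for which $\End(A^*)$ and $\Pol(A^*)$ have
automatic continuity, and admit no Hausdorff second countable topology except the usual one (Theorem~\ref{4.3}). We also prove
that every homomorphism from $\Pol(\Q,<)$ to a separable metrizable clone is continuous (Theorem~\ref{6.3}), and that for a
countably infinite linear order~$L$, the clone $\Pol(L,\le)$ has automatic continuity, or equivalently a unique Polish
topology, precisely when $L$ contains a copy of~$\Q$ (Theorem~\ref{5.6}).

The question of when the algebraic structure of a clone determines its topology was taken up by Bodirsky, Pinsker and
Pongr\'acz~\cite{BPP}. One motive is that for $\omega$-categorical~$A$, the \emph{topological} clone $\Pol(A)$ determines the
complexity of the constraint satisfaction problem $\mathrm{CSP}(A)$~\cite{Birkhoff}. In general the abstract clone does not
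determine the topological one~\cite{BEKP}. However, $\mathrm{CSP}(A)$ depends on~$A$ only up to homomorphic equivalence, so
there is a choice of template. The customary choice is the smallest one, the model-complete core, whose endomorphism monoid
(if the core is infinite) has neither automatic continuity nor a unique Polish topology; see the survey~\cite{MP}. We choose a
very large template instead, and find that all obstructions to reconstruction disappear (Corollary~\ref{4.4}). No Ramsey
property, finite homogeneity, or assumption on $\Aut(A)$ is needed.

The positive results so far have concerned particular structures or classes. Behrisch, Truss and Vargas-Garc\'ia~\cite{BTV}
proved `automatic homeomorphicity' for $\End(\Q,<)$, $\End(\Q,\le)$ and $\Pol(\Q,\le)$, and left open the case of
$\Pol(\Q,<)$ (see~\cite{Barham} for an approach through locally moving groups). Automatic homeomorphicity for the clones of
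several other homogeneous structures is obtained in~\cite{BPP,PP}. Unique Polish topologies are established
in~\cite{EJMMMP,EJMPP} for the full transformation monoid, the full clone, and the monoids of the random graph and the generic
poset, among others. Pinsker and Schindler~\cite{PS} showed that $\End(\Q,\le)$ has a unique Polish topology, but does not have
automatic continuity. The monoids of the orders $\N$ and~$\mathbb Z$ are treated in~\cite{BE}. Recently Karl and
Pinsker~\cite{KP} proved that, for reducts of homogeneous Ramsey structures in a finite relational language, all clone
homomorphisms to the clone of projections are continuous.

The usual route to automatic continuity starts from the automorphism group, by way of the small index property or a
strengthening of it such as that in~\cite{RS}, and lifts it to the monoid or clone by writing a convergent sequence of
operations in terms of a fixed `gate' and a convergent sequence of automorphisms~\cite{BPP,PP,EJMMMP}. This is why it is hard to
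make the method general: the small index property can fail, and is often unknown. We keep the gates, but dispense with the
group. Given $f_k \to f$, we construct a family of operations $v_\eta$ indexed by the Cantor set, such that $f_k$ can be
computed from $v_\eta$ and~$v_\nu$ whenever $\eta$ and~$\nu$ first differ at~$k$. In a second countable space, the images of
uncountably many operations must accumulate at one of their number, and this suffices. The counting is of the kind familiar from
proofs of the small index property, but here it is carried out directly in the monoid or clone.

Section~\ref{sect:2} contains this counting lemma, and a lemma which turns automatic continuity into uniqueness of the topology.
In section~\ref{sect:3} we prove automatic continuity for a class of structures which we call `rich', and in
section~\ref{sect:4} we show that every $\omega$-categorical relational structure is a retract of a rich one, up to primitive
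positive definitions. Linear orders are not rich, and since $\End(\Q,\le)$ and $\End(\Q,<)$ both fail to have automatic
continuity, any proof for their clones has to exploit higher arities. We deal with the reflexive order in
section~\ref{sect:5} and the strict one in section~\ref{sect:6}. We should stress that our results say nothing about
reconstruction from the automorphism group, and that Theorem~\ref{4.3} concerns $\Pol(A^*)$ and not $\Pol(A)$.

We finish the introduction with our conventions. Signatures are countable, and operations have positive arity. A countable
structure is $\omega$-categorical if its automorphism group has finitely many orbits on $n$-tuples for each~$n$; finite
structures are allowed. The \emph{pointwise topology} on a set of $n$-ary operations has as sub-basic open sets the sets
$\{f\colon f(a) = b\}$. An abstract clone has a set of elements of each arity, with projections and compositions obeying the usual
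identities, and homomorphisms preserve all these. A \emph{topological clone} has a topology on the set of elements of each
arity, for which all compositions are jointly continuous, and it is called second countable, Polish, etc.\ if each of these
spaces is. A topology `on' a monoid or clone always means one making composition continuous. If the pointwise topology is the
only separable metrizable topology on a monoid or clone, then every isomorphism from it to a monoid or clone of operations on a
countable set is a homeomorphism, as one sees by pulling back the topology of the latter. Thus our theorems imply automatic
homeomorphicity, even without the usual requirement that the image be closed.

\section{Main technical lemmas}
\label{sect:2}

Let $\xi$ be a homomorphism defined on $\End(A)$ or $\Pol(A)$. We say that a pointwise convergent sequence $f_k \to f$ is
\emph{good} (for~$\xi$) if some subsequence of $(\xi(f_k))$ converges to $\xi(f)$. If $\xi$ is discontinuous at~$f$, then since
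the pointwise topology is metrizable, there is a sequence $f_k \to f$ whose images all avoid some neighbourhood of $\xi(f)$. So
to prove continuity it is enough to show that every convergent sequence is good. In doing so we may pass to a subsequence, and so
assume that $f_k$ agrees with~$f$ on the $k$th member of any given sequence of finite sets.

We write $2^\N$ for the space of sequences $\eta = (\eta_1, \eta_2, \ldots)$ of zeros and ones, $\bar\eta$ for the sequence
$(1-\eta_1, 1-\eta_2, \ldots)$, and $\Delta(\eta,\nu)$ for the least $k$ such that $\eta_k \neq \nu_k$, with
$\Delta(\eta,\eta) = \infty$.

\begin{lemma}\label{2.1}
Let $\psi$ be any map from $2^\N$ to a second countable space~$Y$. Then there are $\nu_1, \nu_2, \ldots, \nu_\infty \in 2^\N$
and integers $k_1 < k_2 < \ldots$ such that $\psi(\nu_j) \to \psi(\nu_\infty)$, and $\Delta(\nu_j,\nu_l) = k_j$ whenever
$j < l \le \infty$.
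\end{lemma}
\begin{proof}
The graph of~$\psi$ is an uncountable subspace of the second countable space $2^\N \times Y$, so it has a non-isolated point
$(\nu_\infty, \psi(\nu_\infty))$. This is the limit of a sequence of other points $(\nu_j, \psi(\nu_j))$ of the graph. The
numbers $k_j = \Delta(\nu_j,\nu_\infty)$ are finite and tend to infinity, and by passing to a subsequence we make them strictly
increasing. Then $\Delta(\nu_j,\nu_l) = k_j$ for $j < l$.
\end{proof}

Automatic continuity, applied to the identity map, shows that any second countable topology is contained in the pointwise one.
For $\omega$-categorical structures the reverse inclusion then follows from a standard compactness argument. (For related results
on minimal topologies see~\cite{NGMP}.)

\begin{lemma}\label{2.2}
Let $A$ be $\omega$-categorical, and let $\tau$ be a Hausdorff first countable topology on $\End(A)$ or $\Pol(A)$ which is
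contained in the pointwise topology. Then $\tau$ is the pointwise topology.
\end{lemma}
\begin{proof}
If not, there are $n$-ary operations with $f_k \to f$ in~$\tau$, and $a \in A^n$, such that $f_k(a) \neq f(a)$ for all~$k$.
Let $D$ be the disjoint union of $A$ and~$A^n$, enumerated as $d_1, d_2, \ldots$ (with repetitions if necessary), and let
$h_k\colon D \to A$ be the identity on~$A$ and $f_k$ on~$A^n$. By a diagonal argument we may pass to a subsequence such that for
each~$r$, the tuples $(h_k(d_1), \ldots, h_k(d_r))$ for $k \ge r$ all lie in a single orbit~$O_r$ of $\Aut(A)$. As $O_r$ is the
projection of~$O_{r+1}$, there are $c_1, c_2, \ldots$ in~$A$ with $(c_1, \ldots, c_r) \in O_r$ for all~$r$. Choose
$\beta_k \in \Aut(A)$ with $\beta_kh_k(d_i) = c_i$ for $i \le k$.

Then $\beta_k$ and $\beta_kf_k$ converge pointwise, to an endomorphism~$e$ and a polymorphism~$g$ say, and hence also converge
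in~$\tau$. By continuity of composition, $\beta_kf_k \to ef$ in~$\tau$, and so $g = ef$. For large~$k$ this gives
$\beta_k(f_k(a)) = g(a) = e(f(a)) = \beta_k(f(a))$, contrary to the injectivity of~$\beta_k$.
\end{proof}

\section{Automatic continuity for rich structures}
\label{sect:3}

In this section the signature may include function symbols. We call a countable structure~$B$ \emph{rich} if
\begin{enumerate}[(1)]
\item\label{R1} $B$ is $\omega$-categorical and homogeneous,
\item\label{R2} every homomorphism from a finite substructure of~$B$ to~$B$ extends to an endomorphism,
\item\label{R3} the direct product $B^2$ embeds in~$B$.
\end{enumerate}
Clause~\eqref{R2} is the `homomorphism-homogeneity' of Cameron and Ne\v{s}et\v{r}il~\cite{CN}. Examples of rich structures are
the pure set, the random graph, the generic poset under either $\le$ or~$<$, the generic semilattice and distributive lattice, the
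atomless Boolean algebra, and the countably infinite vector spaces over finite fields; see~\cite{CN,CL,Dolinka} for
clause~\eqref{R2}.

Fix a rich structure~$B$. By~\eqref{R1}, its finitely generated substructures are finite. Let $\K$ be the class of finite
structures which embed in~$B$ (including the empty one if there are no constants), and let $\overline\K$ be the class of countable
structures whose finitely generated substructures lie in~$\K$. By Fra\"iss\'e's theory~\cite[7.1]{Hodges}, each member
of~$\overline\K$ embeds in~$B$.

\begin{lemma}\label{3.1}
For any non-empty set~$I$, every countable substructure of $B^I$ lies in~$\overline\K$.
\end{lemma}
\begin{proof}
Consider the substructure generated by $m$ elements of~$B^I$. At each index in~$I$ these give an $m$-tuple from~$B$. Choose one
index for each of the finitely many orbits of $m$-tuples which occur. An atomic formula holds of the generators if and only if it
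holds at all the chosen indices, so projection onto these is an embedding of the substructure in a finite power of~$B$. This
power embeds in~$B$ by~\eqref{R3}.
\end{proof}

Let us say that a substructure $T$ of~$B$ is \emph{receptive} if for all $C \subseteq C'$ in~$\K$, every homomorphism $C \to T$
extends to a homomorphism $C' \to T$. By~\eqref{R2}, $B$ itself is receptive. The next lemma is proved by iterating pushouts, a
technique used for similar purposes in~\cite{Dolinka,EJMPP}.

\begin{lemma}\label{3.2}
For every $X \in \overline\K$ there is an embedding $\iota\colon X \to B$ such that for each receptive~$T$, every homomorphism
$X \to T$ has the form $u\iota$ for some homomorphism $u\colon B \to T$.
\end{lemma}
\begin{proof}
We first describe a single step. Let $C$ be a finite substructure of~$X$, and let $C \subseteq C' \in \K$. Let $I$ be the set of
pairs $(g,h)$ of homomorphisms $g\colon X \to B$ and $h\colon C' \to B$ which agree on~$C$. Evaluation gives homomorphisms from
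$X$ and from~$C'$ to~$B^I$, agreeing on~$C$. Since $X$ embeds in~$B$ and $B$ is homogeneous, $I$ contains a pair of embeddings,
and so both evaluation maps are embeddings. Let $Y$ be the substructure generated by their images, and identify $X$ with its
image. Then $Y \in \overline\K$ by Lemma~\ref{3.1}, and $C'$ embeds in~$Y$ over~$C$. If $T$ is receptive and $g\colon X \to T$
is a homomorphism, there is $h\colon C' \to T$ with $(g,h) \in I$. Projection onto this index maps the generators of~$Y$
into~$T$, and so is a homomorphism $Y \to T$ extending~$g$.

Repeating this step, we build a chain $X = X_0 \subseteq X_1 \subseteq \ldots$ in~$\overline\K$, arranging that each of the
countably many pairs $C \subseteq C'$ (up to isomorphism over~$C$) with $C$ contained in some $X_m$ is eventually dealt with. The
union of the chain has the extension property for~$\K$, so it is isomorphic to~$B$. A homomorphism from~$X$ to a receptive~$T$
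extends to each $X_m$ in turn, and hence to the union.
\end{proof}

\begin{theorem}\label{3.3}
If $B$ is rich, then $\End(B)$ and $\Pol(B)$ have automatic continuity, meaning that all their homomorphisms to second countable
topological monoids and clones, respectively, are continuous. The pointwise topology is the only Hausdorff second countable
topology on either of them.
\end{theorem}
\begin{proof}
Let $\xi$ be such a homomorphism, and let $f_k \to f$ be a convergent sequence of $n$-ary polymorphisms, where $n = 1$ in the
case of the monoid. Write $B$ as the union of finite sets $S_1 \subseteq S_2 \subseteq \ldots$. We may suppose that $f_k$ agrees
with~$f$ on~$S_k^n$, and we put $f_\infty = f$. For $\eta \in 2^\N$ define a homomorphism $v_\eta\colon B^n \to B^{2^\N}$ by
\[
v_\eta(y) = \bigl(f_{\Delta(\eta,\nu)}(y)\bigr)_{\nu \in 2^\N}.
\]
If $y \in S_k^n$, then $f_l(y) = f(y)$ for all $l \ge k$, so that $v_\eta(y)$ depends only on $y$ and
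$\eta_1, \ldots, \eta_{k-1}$. Hence there are only countably many elements $v_\eta(y)$ altogether. They generate a countable
substructure~$X$, which lies in~$\overline\K$ by Lemma~\ref{3.1}. Let $\iota\colon X \to B$ be given by Lemma~\ref{3.2}. Each
$\iota v_\eta$ is then an $n$-ary polymorphism of~$B$.

Apply Lemma~\ref{2.1} to the map $\eta \mapsto \xi(\iota v_\eta)$. Projection onto the index~$\nu_\infty$ is a homomorphism
$X \to B$, so it equals $u\iota$ for some $u \in \End(B)$. Thus $u\iota v_{\nu_j} = f_{k_j}$ for finite~$j$, and
$u\iota v_{\nu_\infty} = f$. Therefore
\[
\xi(f_{k_j}) = \xi(u)\,\xi(\iota v_{\nu_j}) \longrightarrow \xi(u)\,\xi(\iota v_{\nu_\infty}) = \xi(f),
\]
and the sequence is good. So $\xi$ is continuous, and the last statement follows by Lemma~\ref{2.2}.
\end{proof}

This covers the monoid and clone of the generic poset, for instance, with no need to know whether its automorphism group has the
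small index property. Clause~\eqref{R3} cannot be omitted, since $(\Q,\le)$ satisfies the other two, and $\End(\Q,\le)$ does not
have automatic continuity~\cite{PS}.

\section{Templates with automatic continuity}
\label{sect:4}

Now let $A$ be any $\omega$-categorical relational structure. Recall that a formula is \emph{primitive positive} (pp) if it is an
existentially quantified conjunction of atomic formulae, and that relations defined by such formulae are preserved by all
polymorphisms. Let $A^+$ be the expansion of~$A$ by all pp-definable relations. By $\omega$-categoricity there are only finitely
many of each arity. Note that a pp-formula holds of a tuple in a direct power if and only if it holds at each index.

In this section $\K$ denotes the class of finite structures which embed in a finite power of~$A^+$. As in the proof of
Lemma~\ref{3.1}, it contains every finite substructure of any non-empty power of~$A^+$. A member of~$\K$ with $m$ points is
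determined by the $m$-ary relations which hold of an enumeration of it, so $\K$ has finitely many members of each size, up to
isomorphism.

\begin{lemma}\label{4.1}
If $C \subseteq C'$ are in~$\K$, then every homomorphism $g\colon C \to A^+$ extends to~$C'$.
\end{lemma}
\begin{proof}
Regard $C'$ as a substructure of a finite power of~$A^+$. If $C$ is empty we may use a projection. Otherwise let the tuple~$c$
enumerate~$C$, and let $cd$ enumerate~$C'$. Let $R$ be the least pp-definable relation which contains all the projections
of~$cd$ to~$A$; it exists since pp-definable relations are closed under finite intersections. Every atomic formula true of~$cd$
is true of all members of~$R$, so each member of~$R$ defines a homomorphism $C' \to A^+$. The relation
$\exists y\, R(x,y)$ is pp-definable, so it is one of the relations of~$A^+$. It holds of~$c$, hence of~$g(c)$. So $g(c)$ extends
to a member of~$R$, as required.
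\end{proof}

\begin{lemma}\label{4.2}
Let $C \subseteq C'$ and $D$ be in~$\K$, and let $g\colon C \to D$ be a homomorphism. Then there are $D' \in \K$
containing~$D$ and a homomorphism $g'\colon C' \to D'$ extending~$g$, which is an embedding if $g$ is.
\end{lemma}
\begin{proof}
Let $I$ be the set of pairs $(h,h')$ of homomorphisms $h\colon D \to A^+$ and $h'\colon C' \to A^+$ such that $h'$ extends~$hg$.
Evaluation gives homomorphisms from $D$ and from~$C'$ to $(A^+)^I$. By Lemma~\ref{4.1}, every homomorphism $D \to A^+$ occurs
as~$h$ in some pair. Since $D$ embeds in a power of~$A^+$, it follows that the evaluation map on~$D$ is an embedding, and we
identify $D$ with its image. Let $g'$ be the evaluation map on~$C'$, and $D' = D \cup g'(C')$. If $g$ is an embedding, then
Lemma~\ref{4.1}, applied to $g(C) \subseteq D$, shows that every homomorphism $C' \to A^+$ occurs as~$h'$ in some pair, so that
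$g'$ is an embedding too.
\end{proof}

\begin{theorem}\label{4.3}
For every $\omega$-categorical relational structure~$A$ there is an $\omega$-categorical structure~$A^*$ of the same signature
such that
\begin{enumerate}[{\upshape(i)}]
\item $A$ is a retract of~$A^*$, meaning that there are homomorphisms $\iota\colon A \to A^*$ and $\rho\colon A^* \to A$ with
$\rho\iota = \mathrm{id}_A$,
\item $\End(A^*)$ and $\Pol(A^*)$ have automatic continuity,
\item the pointwise topology is the only Hausdorff second countable topology on $\End(A^*)$, and on $\Pol(A^*)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The class $\K$ is closed under substructures, and by Lemma~\ref{4.2} it has the amalgamation property, and the joint embedding
property (take $C$ empty). Let $B$ be its Fra\"iss\'e limit. We check that $B$ is rich. It is homogeneous, and it is
$\omega$-categorical because $\K$ has finitely many members of each size. Suppose that $C \subseteq C'$ are finite substructures
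of~$B$ and $g\colon C \to B$ is a homomorphism. Apply Lemma~\ref{4.2} with $D = g(C)$, and embed $D'$ in~$B$ over~$D$. This
extends $g$ to~$C'$, and by repetition we extend it to an endomorphism. Finally, $\K$ is closed under products of two
structures, so all finite substructures of~$B^2$ lie in~$\K$, and $B^2$ embeds in~$B$.

Let $A^*$ be the reduct of~$B$ to the signature of~$A$. We claim that if the relation symbol~$R$ of~$A^+$ is defined in~$A$ by
the pp-formula~$\varphi$, then it is also defined by~$\varphi$ in~$A^*$. If $\varphi(b)$ holds in~$A^*$, it holds in a finite
substructure of~$B$. This embeds in a power of~$A^+$, where $\varphi$ and~$R$ are equivalent, so $R(b)$ holds. Conversely suppose
that $R(b)$ holds, and embed the substructure~$C$ formed by the entries of~$b$ in a finite power of~$A^+$. There $\varphi(b)$
holds, so witnesses for~$\varphi$ can be found in some $C' \in \K$ containing~$C$. As $C'$ embeds in~$B$ over~$C$, $\varphi(b)$
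holds in~$A^*$.

It follows that $A^*$ and~$B$ have the same automorphisms, endomorphisms and polymorphisms. So $A^*$ is $\omega$-categorical, and
(ii) and~(iii) hold by Theorem~\ref{3.3}. For~(i), note that $A^+$ is isomorphic to a substructure~$T$ of~$B$, which is
receptive by Lemma~\ref{4.1}. Apply Lemma~\ref{3.2} to $X = A^+$ and an isomorphism $g\colon A^+ \to T$. We obtain
$\iota\colon A^+ \to B$ and $u\colon B \to T$ with $u\iota = g$, and we take $\rho = g^{-1}u$.
\end{proof}

For example, if $A$ is $(\Q,<)$ or $(\Q,\le)$, then $A^*$ is the generic poset with the strict or reflexive relation.

When the signature is finite, $\mathrm{CSP}(A)$ is the problem of deciding whether a given finite structure has a homomorphism
to~$A$. We use two facts from~\cite{Birkhoff}. Two $\omega$-categorical structures are primitive positive bi-interpretable if and
only if their polymorphism clones are isomorphic as topological clones; and in that case, if both signatures are finite, their
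constraint satisfaction problems are equivalent in polynomial time.

\begin{corollary}\label{4.4}
Let $A$ be an $\omega$-categorical structure with finite relational signature. Then $\mathrm{CSP}(A^*) = \mathrm{CSP}(A)$.
Any $\omega$-categorical~$A'$ for which $\Pol(A')$ and $\Pol(A^*)$ are isomorphic as abstract clones is primitive positive
bi-interpretable with~$A^*$, and if $A'$ has finite relational signature, then $\mathrm{CSP}(A')$ and $\mathrm{CSP}(A)$ are
equivalent in polynomial time.
\end{corollary}
\begin{proof}
The two problems are equal by part~(i) of Theorem~\ref{4.3}. By part~(iii), any isomorphism between $\Pol(A^*)$ and $\Pol(A')$ is
a homeomorphism, so the quoted facts apply.
\end{proof}

\section{Automatic continuity of $\Pol(L,\le)$}
\label{sect:5}

We now turn to linear orders. A linear order is \emph{scattered} if it contains no copy of~$\Q$. For tuples, $y \le y'$ means
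that $y_i \le y'_i$ for all~$i$, and $y < y'$ means that $y_i < y'_i$ for all~$i$.

The structure~$X$ in the proof of Theorem~\ref{3.3} is now a partial order, and cannot be embedded in~$L$. What we can do is to
record enough of it using a bounded number of maps to~$L$, which are then fed into a gate of higher arity. Given finite subsets
$S_1 \subseteq S_2 \subseteq \ldots$ with union~$L$, we write
\[
\lambda_k(a) = |\{s \in S_k\colon s < a\}|, \qquad \mu_k(a) = |\{s \in S_k\colon s \le a\}|.
\]
Only the case $n = 1$ of the next lemma is needed in this section.

\begin{lemma}\label{5.1}
Let $L$ be countable and not scattered, and let $n \ge 1$. There are maps $p^i_\eta, q^i_\eta\colon L^n \to L$, for
$1 \le i \le n$ and $\eta \in 2^\N$, with the following properties.
\begin{enumerate}[{\upshape(i)}]
\item If $y_i < y'_i$, then $p^i_\eta(y) < p^i_\eta(y')$ and $q^i_\eta(y) < q^i_\eta(y')$.
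\item If $y \in S_k^n$ and $\Delta(\eta,\nu) \ge k$, then $p^i_\eta(y) = p^i_\nu(y)$ and $q^i_\eta(y) = q^i_\nu(y)$.
\item Let $\Delta(\eta,\nu) = k < \infty$ and $y, y' \notin S_k^n$. If $p^i_\eta(y) \le p^i_\nu(y')$ and
$p^i_{\bar\eta}(y) \le p^i_{\bar\nu}(y')$, then $\lambda_k(y_i) \neq \lambda_k(y'_i)$. The same holds with $q$ and~$\mu$ in
place of $p$ and~$\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
The finite sequences of non-negative integers form a countable linear order under the lexicographic ordering. This embeds
in~$\Q$, and hence in~$L$, so it is enough to define maps whose values are such sequences. Let $t = t(y)$ be least such that
$y \in S_t^n$, and put
\begin{align*}
p^i_\eta(y) &= \bigl(2\lambda_1(y_i),\ \eta_1,\ \ldots,\ 2\lambda_{t-1}(y_i),\ \eta_{t-1},\ \lambda_t(y_i) + \mu_t(y_i)\bigr),\\
q^i_\eta(y) &= \bigl(2\mu_1(y_i),\ \eta_1,\ \ldots,\ 2\mu_{t-1}(y_i),\ \eta_{t-1},\ \lambda_t(y_i) + \mu_t(y_i)\bigr).
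\end{align*}
Property~(ii) is clear. In either sequence, the entry in position $2k-1$ lies in the interval
$[2\lambda_k(y_i), 2\mu_k(y_i)]$, and for $k = t$ it lies in the interior of this interval, because $y_i \in S_t$. If
$y_i < y'_i$, then $\mu_k(y_i) \le \lambda_k(y'_i)$ for all~$k$. So for $k \le \min(t(y), t(y'))$, the entry for~$y$ in position
$2k-1$ is at most that for~$y'$, and for the largest such~$k$ it is strictly smaller. The entries in the intervening positions
agree, and (i) follows.

For~(iii), suppose that $\lambda_k(y_i) = \lambda_k(y'_i)$. Since the sets $S_l$ increase,
$\lambda_l(y_i) = \lambda_l(y'_i)$ for all $l \le k$. As $t(y), t(y') > k$, the sequences $p^i_\eta(y)$ and $p^i_\nu(y')$ first
differ in position~$2k$, where their entries are $\eta_k$ and~$\nu_k$. Likewise $p^i_{\bar\eta}(y)$ and $p^i_{\bar\nu}(y')$ first
differ there, with entries $1-\eta_k$ and $1-\nu_k$. So one of the two assumed inequalities fails. The argument for~$q$ is the
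same.
\end{proof}

\begin{lemma}\label{5.2}
Let $W$ be a countable partial order, $Z \subseteq W$, and $\varphi\colon Z \to L$ a map. Call $c \in L$ \emph{admissible} for
$w \in W$ if $\varphi(z) \le c$ for all $z \le w$ in~$Z$, and $c \le \varphi(z')$ for all $z' \ge w$ in~$Z$. If every $w$ has an
admissible element, then $\varphi$ extends to an order-preserving map $F\colon W \to L$.
\end{lemma}
\begin{proof}
We enumerate~$W$, and choose admissible values $F(w)$ one at a time, keeping $F$ order-preserving. Let $c$ be admissible for~$w$.
Let $a$ be the greatest value so far chosen at a point below~$w$, and $b$ the least chosen at a point above~$w$, if there are
such points; when both exist, $a \le b$. Put $F(w) = a$ if $c < a$, put $F(w) = b$ if $c > b$, and otherwise put $F(w) = c$. In
the first case $a$ is admissible for~$w$, since it exceeds~$c$ and is admissible for a point below~$w$. The second case is dual.
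For $w \in Z$ the only possible admissible element is $\varphi(w)$, so $F$ extends~$\varphi$.
\end{proof}

\begin{lemma}\label{5.3}
If $L$ is countable and not scattered, then $\Pol(L,\le)$ has automatic continuity.
\end{lemma}
\begin{proof}
Let $\xi$ be a homomorphism to a second countable clone, and let $f_k \to f$ be $n$-ary, where we may assume that $f_k$ agrees
with~$f$ on~$S_k^n$. Let $p_\eta\colon L \to L$ be the maps given by Lemma~\ref{5.1} in arity~$1$, and define
$\gamma_\eta\colon L^n \to L^{3n}$ by
\[
\gamma_\eta(y) = \bigl(y_1, \ldots, y_n,\ p_\eta(y_1), \ldots, p_\eta(y_n),\ p_{\bar\eta}(y_1), \ldots, p_{\bar\eta}(y_n)\bigr).
\]
Its $3n$ components are polymorphisms, and we write $\xi(\gamma_\eta)$ for the tuple of their images. We note that
\begin{equation}\label{eq:1}
\text{if $\gamma_\eta(y) \le \gamma_\nu(y')$ and $\Delta(\eta,\nu) = k < \infty$, then $y \le m \le y'$ for some $m \in S_k^n$.}
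\end{equation}
For $y_i \le y'_i$ for each~$i$, and if neither of these lies in~$S_k$, then by Lemma~\ref{5.1}(iii) some member of~$S_k$ lies
between them.

Apply Lemma~\ref{2.1} to $\eta \mapsto \xi(\gamma_\eta)$. From now on write $\gamma_j$ for $\gamma_{\nu_j}$, and let
$g_j = f_{k_j}$ and $g_\infty = f$. Let $Z \subseteq L^{3n}$ be the union of the images of the $\gamma_j$ for $j \le \infty$, and
put $\varphi(\gamma_j(y)) = g_j(y)$. Suppose that $\gamma_j(y) \le \gamma_l(y')$. If $j = l$, then $g_j(y) \le g_l(y')$. If not,
let $r = \min(j,l)$. By~\eqref{eq:1} there is $m \in S_{k_r}^n$ such that
\begin{equation}\label{eq:2}
g_j(y) \le g_j(m) = f(m) = g_l(m) \le g_l(y').
\end{equation}
This shows that $\varphi$ is well-defined and order-preserving.

Let $w \in L^{3n}$, let $x$ consist of its first $n$ entries, and choose $J$ such that $x \in S_{k_J}^n$. As $g_j(x) = f(x)$ for
$j \ge J$, the set $E = \{g_j(x)\colon j \le \infty\} \cup f(S_{k_J}^n)$ is finite. If
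$\gamma_j(y) \le w \le \gamma_l(y')$, then some member of~$E$ lies between $g_j(y)$ and $g_l(y')$: we may take $g_j(x)$ if
$j = l$ or $\min(j,l) \ge J$, and otherwise we use~\eqref{eq:2}. Let $c$ be the least member of~$E$ such that $\varphi(z) \le c$
for all $z \le w$ in~$Z$; it exists because $\gamma_j(y) \le w$ implies $g_j(y) \le g_j(x)$. Given $z' = \gamma_l(y') \ge w$, let
$e$ be the greatest member of~$E$ with $e \le \varphi(z')$, which exists because $g_l(x) \le \varphi(z')$. By what we have just
seen, $\varphi(z) \le e$ for all $z \le w$ in~$Z$, and so $c \le e \le \varphi(z')$. Thus $c$ is admissible for~$w$.

By Lemma~\ref{5.2} there is a $3n$-ary polymorphism~$F$ with $F \circ \gamma_j = g_j$ for all $j \le \infty$. Hence
$\xi(g_j) = \xi(F) \circ \xi(\gamma_j)$ converges to $\xi(F) \circ \xi(\gamma_\infty) = \xi(f)$, and the sequence is good.
\end{proof}

Since $L$ need not be $\omega$-categorical, we replace Lemma~\ref{2.2} by a familiar argument using constants.

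\begin{lemma}\label{5.4}
Every Hausdorff topology on $\Pol(L,\le)$ contains the pointwise topology.
\end{lemma}
\begin{proof}
We may assume that $L$ has two elements $d < d'$. Write $c_a$ for the unary constant map with value~$a$. Given $b \in L$, let
$u(x) = d'$ for $x \ge b$ and $u(x) = d$ otherwise. For $a \in L^n$, the map
$f \mapsto u \circ f(c_{a_1}, \ldots, c_{a_n})$ is continuous and takes only the values $c_d$ and~$c_{d'}$. So the preimage
$\{f\colon f(a) \ge b\}$ of~$c_{d'}$ is open. Dually $\{f\colon f(a) \le b\}$ is open, and hence so is $\{f\colon f(a) = b\}$.
\end{proof}

\begin{lemma}\label{5.5}
If $L$ is countably infinite and scattered, then $\Pol(L,\le)$ has a Polish topology other than the pointwise one.
\end{lemma}
\begin{proof}
Let $\widehat L$ be the set of non-empty initial segments of~$L$. This is countable, by the classical fact that a countable linear
order with uncountably many initial segments contains a copy of~$\Q$ (see~\cite{Rosenstein}). Write $\dn U$ for the initial
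segment generated by~$U$, and for an $n$-ary polymorphism~$f$ define an operation on~$\widehat L$ by
\[
\widehat f(I_1, \ldots, I_n) = \dn f(I_1 \times \ldots \times I_n).
\]
Since any finite subset of $I_1 \times \ldots \times I_n$ has an upper bound in this set, $f \mapsto \widehat f$ is a clone
homomorphism. It is injective, because $\widehat f(\dn x_1, \ldots, \dn x_n) = \dn f(x)$. Let $\tau$ be the topology obtained by
pulling back the pointwise topology on the operations of the discrete set~$\widehat L$.

An $n$-ary operation $\psi$ on~$\widehat L$ has the form~$\widehat f$ if and only if it acts on principal segments as an
order-preserving operation on~$L$, and for all $I_1, \ldots, I_n$,
\[
\psi(I_1, \ldots, I_n) = \bigcup\{\psi(\dn x_1, \ldots, \dn x_n)\colon x \in I_1 \times \ldots \times I_n\}.
\]
The first requirement and the inclusions~`$\supseteq$' are closed conditions on~$\psi$. The inclusions~`$\subseteq$' amount to
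countably many open conditions, one for each $I_1, \ldots, I_n$ and each member of~$L$. So the image of the homomorphism is
a~$G_\delta$ set in each arity, and $\tau$ is Polish.

Reversing the order does not change the clone, so we may assume that $L$ has a strictly increasing sequence~$(a_k)$. Let $I$ be
the initial segment which it generates. Let $h_k$ map each $x \in I$ with $x > a_k$ to~$a_k$, and fix all other points. Then
$h_k \to \mathrm{id}_L$ pointwise. But $\widehat h_k(I) = \dn a_k \neq I$ for all~$k$, so the convergence fails in~$\tau$.
\end{proof}

\begin{theorem}\label{5.6}
The following are equivalent for a non-empty countable linear order~$L$.
\begin{enumerate}[{\upshape(i)}]
\item $L$ is finite or contains a copy of\/~$\Q$.
\item $\Pol(L,\le)$ has automatic continuity.
\item The pointwise topology is the only Hausdorff second countable topology on $\Pol(L,\le)$.
\item The pointwise topology is the only Polish topology on $\Pol(L,\le)$.
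\end{enumerate}
\end{theorem}
\begin{proof}
For finite~$L$ the pointwise topology is discrete, so (i) implies~(ii) by Lemma~\ref{5.3}. By Lemma~\ref{5.4}, (ii)
implies~(iii), which clearly implies~(iv). Finally (iv) implies~(i) by Lemma~\ref{5.5}.
\end{proof}

\section{Automatic continuity of $\Pol(\Q,<)$}
\label{sect:6}

The strict order presents two further difficulties. First, a polymorphism of $(\Q,<)$ need not be monotone in each variable
separately, so a tuple~$m$ with $y \le m \le y'$ is of no use, and we need $y < m < y'$. This is the purpose of the $n$-ary maps
in Lemma~\ref{5.1}. Secondly, the gate has to be strictly increasing, and there may be no room between the prescribed values. We
overcome this by treating a dense set of polymorphisms first, and then using regularity of the target space, a device suggested by
the role of regularity in~\cite{PS}.

In a strict partial order we write $z \preceq w$ for `$z < w$ or $z = w$'.

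\begin{lemma}\label{6.1}
Let $(W,<)$ be a countable strict partial order, $Z \subseteq W$, and let $\varphi\colon Z \to \Q$ be strictly increasing. For
$w \in W$ define the extended real numbers
\[
a(w) = \sup\{\varphi(z)\colon z \in Z,\ z \preceq w\}, \qquad b(w) = \inf\{\varphi(z)\colon z \in Z,\ w \preceq z\}.
\]
Suppose that $a(w) < b(w')$ whenever $w < w'$, and that $a(w)$ is rational whenever $a(w) = b(w)$. Then $\varphi$ extends to a
strictly increasing map $F\colon W \to \Q$.
\end{lemma}
\begin{proof}
The functions $a$ and~$b$ are weakly increasing, $a \le b$, and both agree with~$\varphi$ on~$Z$. Let $I(w)$ be $\{a(w)\}$ if
$a(w) = b(w)$, and otherwise the set of rationals strictly between $a(w)$ and~$b(w)$. If $w < w'$, then each $c \in I(w)$
satisfies $c < b(w')$, since either $c = a(w) < b(w')$ or $c < b(w) \le b(w')$. Dually, each member of $I(w')$ exceeds~$a(w)$.

Enumerate~$W$, and choose $F(w) \in I(w)$ one point at a time, keeping $F$ strictly increasing. Let $\alpha$ be the greatest
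value so far chosen at a point below~$w$, and $\beta$ the least chosen at a point above~$w$, with $\alpha = -\infty$ or
$\beta = \infty$ if there is none. We may assume inductively that $\alpha < \beta$, and if $\alpha$ or~$\beta$ is finite, then
$\alpha < b(w)$ or $a(w) < \beta$ respectively. So some member of $I(w)$ lies strictly between $\alpha$ and~$\beta$, and we take
it for~$F(w)$.
\end{proof}

We call a polymorphism of $(\Q,<)$ \emph{sparse} if its image has no rational accumulation point. The sparse polymorphisms are
dense. To see this, note that the lexicographic product $\Q \times \Q$ is isomorphic to~$\Q$, and that its subset
$\Q \times \{0\}$ has no accumulation point in it. This gives a sparse self-embedding of~$\Q$. Following it by a suitable
automorphism, we get a sparse self-embedding~$h$ fixing any given finite set. Then $hg$ is sparse for every polymorphism~$g$, and
$h$ can be chosen so that $hg$ agrees with~$g$ on any given finite set.

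\begin{lemma}\label{6.2}
Let $\xi$ be a homomorphism from $\Pol(\Q,<)$ to a second countable topological clone. If $f_k \to f$ and every $f_k$ is sparse,
then the sequence is good for~$\xi$.
\end{lemma}
\begin{proof}
Let $n$ be the arity. Write $\Q$ as the union of finite sets $S_1 \subseteq S_2 \subseteq \ldots$, and let
$T_k = \{(s+s')/2\colon s, s' \in S_k\}$, which contains~$S_k$. We may assume that $f_k$ agrees with~$f$ on~$T_k^n$. Let
$\gamma_\eta\colon \Q^n \to \Q^{5n}$ be the map whose components are the $n$ projections, followed by
$p^i_\eta$, $p^i_{\bar\eta}$, $q^i_\eta$, $q^i_{\bar\eta}$ for $1 \le i \le n$. These are polymorphisms by Lemma~\ref{5.1}(i). We
claim that if $\Delta(\eta,\nu) = k < \infty$ and $y, y' \notin S_k^n$, then
\begin{equation}\label{eq:3}
\gamma_\eta(y) \le \gamma_\nu(y') \quad\text{implies that}\quad y < m < y' \text{ for some } m \in T_k^n.
\end{equation}
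Indeed $y_i \le y'_i$, so by Lemma~\ref{5.1}(iii) there are $s, s' \in S_k$ with $y_i \le s < y'_i$ and $y_i < s' \le y'_i$, and
we may take $m_i = (s+s')/2$.

Apply Lemma~\ref{2.1} to $\eta \mapsto \xi(\gamma_\eta)$. As before, write $\gamma_j$ for~$\gamma_{\nu_j}$, let $g_j = f_{k_j}$
and $g_\infty = f$, let $Z$ be the union of the images of the~$\gamma_j$, and put $\varphi(\gamma_j(y)) = g_j(y)$. This is
well-defined. For suppose that $\gamma_j(y) = \gamma_l(y')$ with $j < l$. Then $y = y'$, so $y \in S_{k_j}^n$ by~\eqref{eq:3},
and $g_j(y) = g_l(y)$.

If $z, z' \in Z$ and $z \preceq z'$, then one of the following holds.
\begin{enumerate}[(a)]
\item\label{case:a} $z = \gamma_j(y)$ and $z' = \gamma_j(y')$ for a single~$j$.
\item\label{case:b} $z = \gamma_j(y)$ and $z' = \gamma_l(y')$ where $j \neq l$, and for $r = \min(j,l)$ there is
$m \in T_{k_r}^n$ with $y < m < y'$. In this case $\varphi(z) = g_j(y) < f(m) < g_l(y') = \varphi(z')$.
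\end{enumerate}
To see this, write $z = \gamma_j(y)$ and $z' = \gamma_l(y')$, and suppose that $j \neq l$. By Lemma~\ref{5.1}(ii), $\gamma_j$
and~$\gamma_l$ agree on~$S_{k_r}^n$. So if $y$ or~$y'$ lies in this set we have~\eqref{case:a}, and otherwise \eqref{eq:3}
gives~\eqref{case:b}. In particular, $\varphi$ is strictly increasing.

We now verify the hypotheses of Lemma~\ref{6.1} for $W = \Q^{5n}$. Let $w \preceq w'$ in~$W$, let $x$ and~$x'$ consist of their
first $n$ entries, and choose $J$ such that $x, x' \in S_{k_J}^n$. There are only finitely many different pairs
$(g_j(x), g_j(x'))$, and we have
\begin{equation}\label{eq:4}
a(w) \le \max_j g_j(x) < \infty, \qquad b(w') \ge \min_j g_j(x') > -\infty.
\end{equation}
Since $g_r$ is sparse for finite~$r$, there is $\varepsilon > 0$ such that for all $r < J$ and $m \in T_{k_r}^n$, every value
of~$g_r$ other than $f(m)$ differs from $f(m)$ by more than~$\varepsilon$. We claim that for all $z, z' \in Z$ with
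$z \preceq w$ and $w' \preceq z'$,
\begin{equation}\label{eq:5}
\varphi(z') - \varphi(z) > \varepsilon, \qquad\text{or}\qquad
\varphi(z) \le g_j(x) \le g_j(x') \le \varphi(z') \text{ for some } j \le \infty.
\end{equation}
In case~\eqref{case:a} the second alternative holds. It also holds in case~\eqref{case:b} if $r \ge J$, since then $g_j$
and~$g_l$ agree at $x$ and~$x'$. In case~\eqref{case:b} with $r < J$, we have $\varphi(z) < f(m) < \varphi(z')$, and one of
$\varphi(z)$, $\varphi(z')$ is a value of~$g_r$, so the first alternative holds.

Suppose that $w < w'$. Then $x < x'$, so the finitely many differences $g_j(x') - g_j(x)$ are positive, and \eqref{eq:5} gives a
positive lower bound for $\varphi(z') - \varphi(z)$. Hence $a(w) < b(w')$; if there is no such~$z$ or no such~$z'$, this follows
from~\eqref{eq:4} instead. Next suppose that $w = w'$ and $a(w) = b(w)$. This number is finite by~\eqref{eq:4}, so we can choose
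$z \preceq w \preceq z'$ with $\varphi(z)$ and $\varphi(z')$ arbitrarily close to it. By~\eqref{eq:5} it is then arbitrarily
close to members of the finite set $\{g_j(x)\colon j \le \infty\}$. So it belongs to this set, and is rational.

Lemma~\ref{6.1} now provides a $5n$-ary polymorphism~$F$ of $(\Q,<)$ with $F \circ \gamma_j = g_j$ for all $j \le \infty$. As
$\xi(\gamma_j) \to \xi(\gamma_\infty)$, we deduce that $\xi(g_j) \to \xi(f)$.
\end{proof}

\begin{theorem}\label{6.3}
Every homomorphism from $\Pol(\Q,<)$ to a separable metrizable topological clone is continuous, and the pointwise topology is the
only separable metrizable topology on $\Pol(\Q,<)$. In particular this clone has a unique Polish topology, and has automatic
homeomorphicity.
\end{theorem}
\begin{proof}
Suppose that such a homomorphism~$\xi$ is discontinuous at~$f$. By regularity of the target there is an open neighbourhood~$U$ of
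$\xi(f)$ such that every open neighbourhood~$V$ of~$f$ contains some $g$ with $\xi(g) \notin \overline U$. This $g$ is the limit
of a sequence of sparse polymorphisms lying in~$V$, and by Lemma~\ref{6.2} the image of one of them also lies
outside~$\overline U$. Letting $V$ run through a decreasing base of neighbourhoods of~$f$, we obtain sparse polymorphisms
$f_k \to f$ with $\xi(f_k) \notin U$ for all~$k$. This contradicts Lemma~\ref{6.2}.

Any separable metrizable topology on $\Pol(\Q,<)$ is therefore contained in the pointwise one, and so equals it by
Lemma~\ref{2.2}.
\end{proof}

Thus $\Pol(\Q,<)$ has a unique Polish topology although its unary part $\End(\Q,<)$ does not~\cite{MP}. We have not been able to
decide whether metrizability can be weakened to second countability in Theorem~\ref{6.3}, as it can for the reflexive order. We
also do not know whether, when $A$ is a reduct of a finitely bounded homogeneous structure, a template with the properties in
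Theorem~\ref{4.3} can always be found in the same class.

\end{document}
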